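\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pseudo-differential operators of type $(\rho,\rho)$]{A short proof of the endpoint bounds for pseudo-differential operators on Triebel-Lizorkin and Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's endpoint theorem for pseudo-differential operators of type $(\rho,\rho)$ on Triebel-Lizorkin spaces. These operators act without loss on a space defined by local $L^2$ averages. The two endpoint estimates then become embeddings for that space, and each is proved by a telescoping sum. The same argument covers $p=\infty$, $\rho=0$, and Besov spaces.
\end{abstract}

\maketitle

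\section{\textbf{Introduction and main results}}\label{intro}

Throughout, $S$ is the Schwartz class on $\mathbb{R}^d$ and $S'$ is its dual. We normalize the Fourier transform by $\widehat f(\xi):=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$ and write $f^\vee$ for its inverse. Constants implicit in $\lesssim$ never depend on the functions being estimated or on the scale indices $j,k,n$.

Fix $0\le\rho<1$. The H\"ormander class $\mathcal S^m_{\rho,\rho}$ consists of the smooth functions $a$ on $\mathbb R^d\times\mathbb R^d$ with
\begin{equation*}
|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\le C_{\alpha,\beta}(1+|\xi|)^{m-\rho|\alpha|+\rho|\beta|}
\end{equation*}
for all $\alpha,\beta$. To such a symbol one associates the operator
\begin{equation*}
T_af(x):=\int_{\mathbb R^d}a(x,\xi)\widehat f(\xi)e^{2\pi i\langle x,\xi\rangle}d\xi,\qquad f\in S.
\end{equation*}
Its usual extension to $f\in S'$ is
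\begin{equation}\label{ext}
\langle T_af,g\rangle:=\langle\widehat f,R_ag\rangle,\qquad R_ag(\xi):=\int_{\mathbb R^d}a(x,\xi)g(x)e^{2\pi i\langle x,\xi\rangle}dx,\quad g\in S.
\end{equation}
Each integration by parts in $x$ gains a factor $(1+|\xi|)^{\rho-1}$. Hence $R_a$ is continuous on $S$, and $T_a$ is continuous on $S'$.

To define the function spaces, take $\phi_0,\phi\in S$ with Fourier transforms supported in $\{|\xi|\le2\}$ and $\{1/2\le|\xi|\le2\}$ respectively, such that $\sum_{k\ge0}\widehat{\phi_k}=1$, where $\phi_k:=2^{kd}\phi(2^k\cdot)$ for $k\ge1$. We always write $f_k:=\phi_k\ast f$. For $s\in\mathbb R$ and $0<p,q\le\infty$, the Besov and Triebel-Lizorkin quasi-norms of $f\in S'$ are
\begin{equation*}
\Vert f\Vert_{B_p^{s,q}}:=\big\Vert\{2^{ks}f_k\}\big\Vert_{l^q(L^p)},\qquad
\Vert f\Vert_{F_p^{s,q}}:=\big\Vert\{2^{ks}f_k\}\big\Vert_{L^p(l^q)}\quad(p<\infty).
\end{equation*}
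Let $\mathcal D_n$ be the family of dyadic cubes of side $2^{-n}$, and let $E_ng$ be the function which equals $|Q|^{-1}\int_Qg$ on each $Q\in\mathcal D_n$. For $p=\infty$ one sets $F_\infty^{s,\infty}:=B_\infty^{s,\infty}$ and
\begin{equation*}
\Vert f\Vert_{F_\infty^{s,q}}:=\Vert f_0\Vert_{L^\infty}+\sup_{j\ge1}\Big\Vert E_j\Big(\sum_{k\ge j}2^{ksq}|f_k|^q\Big)\Big\Vert_{L^\infty}^{1/q},\qquad q<\infty.
\end{equation*}
Thus $F_p^{s,p}=B_p^{s,p}$ for every $p$. The space $F_p^{0,2}$ is the local Hardy space $h^p$ if $p\le1$, is $L^p$ if $1<p<\infty$, and is $bmo$ if $p=\infty$; see \cite{FJ,Tr}.

The number of derivatives lost by operators of type $(\rho,\rho)$ is
\begin{equation*}
\gamma:=d(1-\rho)\big|1/2-1/p\big|.
\end{equation*}
For $a\in\mathcal S^{-\gamma}_{\rho,\rho}$, the boundedness of $T_a$ on $F_p^{0,2}$ goes back to Calder\'on and Vaillancourt \cite{CV} for $p=2$, to Fefferman \cite{Fe} for $1<p<\infty$, and to P\"aiv\"arinta and Somersalo \cite{PS} for $0<p<\infty$. Pramanik, Rogers, and Seeger \cite{PRS} found that for oscillatory multipliers and $p>2$ the index $q$ can be improved. Park \cite{Pa1} determined the optimal indices for general symbols when $0<\rho<1$, and treated $\rho=0$ by a further argument in \cite{Pa2}.

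Our purpose is to give a simpler proof of Park's theorems, which we state in the following form.

\begin{theorem}\label{main}
Let $0\le\rho<1$, $0<p,q,t\le\infty$, $m,s_1,s_2\in\mathbb R$, and $a\in\mathcal S^m_{\rho,\rho}$, and assume
\begin{equation}\label{order}
m-s_1+s_2\le-\gamma.
\end{equation}
The operator $T_a:F_p^{s_1,q}\to F_p^{s_2,t}$ is bounded in each of these cases:
\begin{enumerate}
\item the inequality $(\ref{order})$ is strict;
\item $p=2$ and $q\le2\le t$;
\item $0<p<2$ and $p\le t$;
\item $2<p\le\infty$ and $q\le p$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{besov}
Let the parameters and $a$ be as in Theorem \ref{main}, and assume $(\ref{order})$. The operator $T_a:B_p^{s_1,q}\to B_p^{s_2,t}$ is bounded if $(\ref{order})$ is strict or if $q\le t$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains Theorems 1.1 and 1.3 of \cite{Pa1}, and Theorem \ref{besov} contains Theorems 1.2 and 1.4 there. The case $\rho=0$ gives Theorems 1.1 and 1.2 of \cite{Pa2}. Those papers also contain sharpness examples, which we do not revisit.
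\end{remark}

The proof in \cite{Pa1} starts from the $h^p$ theorem of \cite{PS} and the symbolic calculus, and splits the symbol into three paradifferential pieces. The main piece is handled by the $\varphi$-transform and an atomic decomposition for $p\le1$, by the theorem of \cite{PRS} for $2<p<\infty$, by adjoints for $1<p<2$, and by a commutator argument for $p=\infty$.

We use none of those theorems, nor the Calder\'on-Vaillancourt theorem. Instead we measure $f_k$ by its $L^2$ averages on cubes of side about $2^{-\rho k}$. In this norm $T_a$ loses nothing beyond its order, by Plancherel's theorem. The loss $\gamma$ and the conditions on $q,t$ come from two embeddings in which no operator appears. Apart from elementary inequalities and the standard inclusions (\ref{emb}), the only other tools are the scalar maximal inequalities of Hardy-Littlewood and Peetre.

Several ideas are borrowed. Placing an invariant space between two classical ones is the strategy of Smith \cite{Sm} for Fourier integral operators. Kato, Miyachi, and Tomita \cite{KMT} used local $L^2$ norms at unit scale for operators of type $(0,0)$, and sharp embeddings for the related Wiener amalgam spaces appear in \cite{CKS,GWYZ,Lu}. Beltran and Cladek \cite{BC} used averages at scales close to $2^{-\rho k}$ to obtain sparse bounds away from the endpoint. Our two embeddings are analogues of those of Jawerth and Franke, for which Vyb\'iral \cite{Vy} gave a direct proof by rearrangements. Other sources are named where they are used. What we add is the reduction of Park's theorem to these embeddings, together with their proofs by telescoping.

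Section \ref{prelim} collects the estimates for local averages. Theorem \ref{main} is proved in Section \ref{proofF}, and Theorem \ref{besov} in Section \ref{proofB}.

\section{\textbf{Preliminary results}}\label{prelim}

\subsection{Elementary inclusions}
For $0<p\le\infty$ we have
\begin{equation}\label{emb}
F_p^{s,q}\hookrightarrow F_p^{s',t},\quad B_p^{s,q}\hookrightarrow B_p^{s',t}\qquad\text{if $s'<s$, or if $s'=s$ and $q\le t$};
\end{equation}
see \cite[2.3.2]{Tr}, and \cite{FJ} for $F_\infty^{s,q}$. We also use Young's inequality for sequences in the form
\begin{equation}\label{young}
\Vert\lambda\ast c\Vert_{l^r}\le\Vert\lambda\Vert_{l^{\min(1,r)}}\Vert c\Vert_{l^r},\qquad 0<r\le\infty.
\end{equation}

\subsection{Local $L^2$ averages}
For an integer $n\ge0$ and $g\in L^2_{loc}$ put
\begin{equation*}
\Vert g\Vert_{p,n}:=\big\Vert(E_n|g|^2)^{1/2}\big\Vert_{L^p}=2^{nd(1/2-1/p)}\big\Vert\{\Vert g\Vert_{L^2(Q)}\}_{Q\in\mathcal D_n}\big\Vert_{l^p}.
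\end{equation*}
This equals $\Vert g\Vert_{L^p}$ when $g$ is \emph{$\mathcal D_n$-measurable}, that is, constant on each cube of $\mathcal D_n$. In general, H\"older's inequality on each cube gives
\begin{equation}\label{holder}
\Vert g\Vert_{L^p}\le\Vert g\Vert_{p,n}\quad(p\le2),\qquad\Vert g\Vert_{p,n}\le\Vert g\Vert_{L^p}\quad(p\ge2).
\end{equation}

\begin{lemma}\label{scale}
Let $n\le n'$ and $K:=2^{(n'-n)d}$. Then
\begin{align*}
\Vert g\Vert_{p,n'}&\le\Vert g\Vert_{p,n}\le K^{1/p-1/2}\Vert g\Vert_{p,n'}&&\text{if }0<p\le2,\\
\Vert g\Vert_{p,n}&\le\Vert g\Vert_{p,n'}\le K^{1/2-1/p}\Vert g\Vert_{p,n}&&\text{if }2\le p\le\infty.
\end{align*}
\end{lemma}

\begin{proof}
For $Q\in\mathcal D_n$ let $x_1,\dots,x_K$ be the values of $(E_{n'}|g|^2)^{1/2}$ on the cubes of $\mathcal D_{n'}$ inside $Q$. Define $\mu_r:=(K^{-1}\sum_ix_i^r)^{1/r}$ on $Q$, with $\mu_\infty:=\max_ix_i$. Then $\Vert g\Vert_{p,n}=\Vert\mu_2\Vert_{L^p}$ and $\Vert g\Vert_{p,n'}=\Vert\mu_p\Vert_{L^p}$. It remains to note that $\mu_r\le\mu_u\le K^{1/r-1/u}\mu_r$ for $r\le u$.
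\end{proof}

From now on let
\begin{equation*}
n_k:=\lfloor\rho k\rfloor.
\end{equation*}
If $0\le j\le k$, then $n_j\le n_k$ and $0\le j-n_j\le(1-\rho)j+1$. So for such $j,k$ Lemma \ref{scale} yields
\begin{align}
\Vert g\Vert_{p,n_k}&\le\Vert g\Vert_{p,n_j}\lesssim2^{j\gamma}\Vert g\Vert_{p,j}&&\text{if }0<p\le2,\label{small}\\
\Vert g\Vert_{p,j}&\lesssim2^{j\gamma}\Vert g\Vert_{p,n_j}\le2^{j\gamma}\Vert g\Vert_{p,n_k}&&\text{if }2\le p\le\infty.\label{large}
\end{align}
The factor here is $2^{j\gamma}$ rather than $2^{k\gamma}$. This gain is the source of both endpoint estimates.

\subsection{Maximal inequalities}
Define a $\mathcal D_k$-measurable majorant of $f_k$ by
\begin{equation*}
f_k^*(x):=\sup_{y\in Q}|f_k(y)|\qquad\text{for }x\in Q\in\mathcal D_k.
\end{equation*}
Let $\mathcal M$ be the Hardy-Littlewood maximal operator. Peetre's inequality (\cite{Pe}, \cite[1.3.1, 1.4.1]{Tr}) states that if $0<r<p<\infty$, $u\in L^p\cap S'$, and $\widehat u$ is supported in $\{|\xi|\le2^{k+1}\}$, then
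\begin{equation*}
|u(x+y)|\lesssim(1+2^k|y|)^{d/r}\big(\mathcal M(|u|^r)(x)\big)^{1/r},\qquad x,y\in\mathbb R^d.
\end{equation*}
Take $r=p/2$ and use the $L^2$ boundedness of $\mathcal M$. For arbitrary numbers $\lambda_k\ge0$ we get
\begin{equation}\label{peetre}
\big\Vert\sup_k\lambda_kf_k^*\big\Vert_{L^p}\lesssim\big\Vert\sup_k\lambda_k|f_k|\big\Vert_{L^p},\qquad0<p<\infty.
\end{equation}

For large $p$ we use instead the more elementary bound
\begin{equation}\label{star}
\Vert f_k^*\Vert_{p,n}\lesssim\Vert f_k\Vert_{p,n},\qquad2\le p\le\infty.
\end{equation}
To see it, put $\psi_k:=\phi_{k-1}+\phi_k+\phi_{k+1}$, with $\phi_{-1}:=0$. Since $f_k=\psi_k\ast f_k$,
\begin{equation*}
f_k^*(x)\lesssim\int_{\mathbb R^d}2^{kd}(1+2^k|y|)^{-d-1}|f_k(x-y)|\,dy.
\end{equation*}
A translate of a cube of $\mathcal D_n$ is covered by $2^d$ adjacent cubes of $\mathcal D_n$, so $\Vert g(\cdot-y)\Vert_{p,n}\le2^d\Vert g\Vert_{p,n}$. Minkowski's integral inequality now gives (\ref{star}).

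\subsection{Pseudo-differential operators at a single scale}
The next lemma is a local form of the Calder\'on-Vaillancourt theorem. We prove it by Fourier expansion of the symbol in $x$, a device of Coifman and Meyer \cite{CM}.

\begin{lemma}\label{single}
Let $0<p\le\infty$, $n\ge0$, $A>0$, and let $b$ be a smooth symbol such that
\begin{equation}\label{adapted}
|\partial_\xi^\alpha\partial_x^\beta b(x,\xi)|\le C_{\alpha,\beta}\,A\,2^{n(|\beta|-|\alpha|)}\qquad\text{for all }\alpha,\beta.
\end{equation}
Then $\Vert T_bg\Vert_{p,n}\le CA\Vert g\Vert_{p,n}$ whenever the right side is finite. The constant $C$ depends only on $d$, $p$, and finitely many $C_{\alpha,\beta}$.
\end{lemma}

\begin{proof}
Replacing $b$ by $A^{-1}b(2^{-n}x,2^n\xi)$ and $g$ by $g(2^{-n}x)$, we may take $A=1$ and $n=0$. Fix an integer $N>d/\min(1,p)$, and put $w(x):=(1+|x|^2)^{-N/2}$ and $I:=[0,1)^d$. Choose $\chi\in C_c^\infty$ equal to $1$ on $I$, and let
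\begin{equation*}
b_\eta(\xi):=\int_{\mathbb R^d}\chi(x)b(x,\xi)e^{-2\pi i\langle x,\eta\rangle}dx.
\end{equation*}
Integration by parts gives $|\partial_\xi^\alpha b_\eta(\xi)|\lesssim(1+|\eta|)^{-d-1}$ for $|\alpha|\le N$. By the Leibniz rule, multiplication by $b_\eta$ has norm $\lesssim(1+|\eta|)^{-d-1}$ on the $L^2$ Sobolev space $H^N$, and hence on its dual $H^{-N}$.

For $g\in S$ and $x\in I$, Fourier inversion gives
\begin{equation*}
T_bg(x)=\int_{\mathbb R^d}e^{2\pi i\langle x,\eta\rangle}(b_\eta\widehat g)^\vee(x)\,d\eta.
\end{equation*}
Since $\Vert wu\Vert_{L^2}=\Vert\widehat u\Vert_{H^{-N}}$ and $w\gtrsim1$ on $I$, it follows that
\begin{equation*}
\Vert T_bg\Vert_{L^2(I)}\lesssim\int_{\mathbb R^d}\Vert b_\eta\widehat g\Vert_{H^{-N}}d\eta\lesssim\Vert\widehat g\Vert_{H^{-N}}=\Vert wg\Vert_{L^2}.
\end{equation*}
The hypothesis on $b$ is invariant under translation in $x$. So for every $\mu\in\mathbb Z^d$,
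\begin{equation*}
\Vert T_bg\Vert_{L^2(I+\mu)}\lesssim\Vert w(\cdot-\mu)g\Vert_{L^2}\lesssim\sum_{\nu\in\mathbb Z^d}(1+|\mu-\nu|)^{-N}\Vert g\Vert_{L^2(I+\nu)}.
\end{equation*}
As $S$ is dense in $L^2(w^2dx)$ and $T_b$ is continuous on $S'$, this holds for all $g\in L^2(w^2dx)$, in particular when $\Vert g\Vert_{p,0}<\infty$. Take the $l^p$ quasi-norm in $\mu$ and apply (\ref{young}).
\end{proof}

\section{\textbf{Proof of Theorem \ref{main}}}\label{proofF}

Let $X_p^{s,q}$ be the space of $f\in S'$ for which
\begin{equation*}
\Vert f\Vert_{X_p^{s,q}}:=\big\Vert\{2^{ks}\Vert f_k\Vert_{p,n_k}\}_{k\ge0}\big\Vert_{l^q}<\infty.
\end{equation*}
We claim that for every $s\in\mathbb R$,
\begin{align}
&T_a:X_p^{s+m,q}\to X_p^{s,q}\text{ is bounded},&&0<p,q\le\infty,\label{A}\\
&F_p^{s+\gamma,\infty}\hookrightarrow X_p^{s,p},&&0<p<2,\label{B}\\
&X_p^{s,p}\hookrightarrow F_p^{s-\gamma,t},&&2<p\le\infty,\quad0<t\le\infty.\label{C}
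\end{align}

These claims imply the theorem. Indeed, put $s:=s_1-m-\gamma$, so that (\ref{order}) reads $s_2\le s$. Together with (\ref{holder}), the claims give
\begin{align*}
&F_p^{s_1,\infty}\hookrightarrow X_p^{s_1-\gamma,p}\xrightarrow{\,T_a\,}X_p^{s,p}\hookrightarrow F_p^{s,p}&&\text{if }p<2,\\
&F_2^{s_1,2}=X_2^{s_1,2}\xrightarrow{\,T_a\,}X_2^{s,2}=F_2^{s,2}&&\text{if }p=2,\\
&F_p^{s_1,p}\hookrightarrow X_p^{s_1,p}\xrightarrow{\,T_a\,}X_p^{s+\gamma,p}\hookrightarrow F_p^{s,t}&&\text{if }p>2.
\end{align*}
By (\ref{emb}) this proves cases (2), (3), and (4). In case (1), choose $0<\epsilon<s-s_2$. The result just obtained for $q=t=p$ gives
\begin{equation}\label{strict}
F_p^{s_1,q}\hookrightarrow F_p^{s_1-\epsilon,p}\xrightarrow{\,T_a\,}F_p^{s-\epsilon,p}\hookrightarrow F_p^{s_2,t}.
\end{equation}

\subsection{Proof of (\ref{A})}
Let $f\in X_p^{s+m,q}$. We first show that for every $L>0$,
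\begin{equation}\label{matrix}
\Vert\phi_j\ast T_af_k\Vert_{p,n_j}\lesssim_L2^{km-L|j-k|}\Vert f_k\Vert_{p,n_k},\qquad j,k\ge0.
\end{equation}
Fix a positive integer $M$. It is enough to find a symbol $b$ such that
\begin{equation}\label{goodb}
\begin{gathered}
\phi_j\ast T_af_k=\phi_j\ast T_bf_k,\\
\text{$b$ satisfies (\ref{adapted}) with $n=n_k$ and $A=2^{km-(1-\rho)M|j-k|}$},
\end{gathered}
\end{equation}
with constants independent of $j,k$. Indeed, $\widehat{\phi_j}(\xi)$ satisfies (\ref{adapted}) with $n=n_j$ and $A=1$, and $|n_j-n_k|\le|j-k|$. Applying Lemma \ref{single}, Lemma \ref{scale}, and Lemma \ref{single} again, we get, with $\kappa:=d|1/2-1/p|$,
\begin{align*}
\Vert\phi_j\ast T_bf_k\Vert_{p,n_j}\lesssim\Vert T_bf_k\Vert_{p,n_j}&\le2^{\kappa|j-k|}\Vert T_bf_k\Vert_{p,n_k}\\
&\lesssim2^{km}2^{(\kappa-(1-\rho)M)|j-k|}\Vert f_k\Vert_{p,n_k}.
\end{align*}
This is (\ref{matrix}) when $M$ is large.

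Let $a_k(x,\xi):=a(x,\xi)\widehat{\psi_k}(\xi)$. Then $T_af_k=T_{a_k}f_k$, and $a_k$ satisfies (\ref{adapted}) with $n=n_k$ and $A=2^{km}$. If $|j-k|\le3$, we take $b:=a_k$.

If $|j-k|\ge4$, we remove the low $x$-frequencies of $a_k$, as in the paradifferential method \cite{Bo}. Put $l:=\max(j,k)$, $\theta:=2^{(l-5)d}\phi_0(2^{l-5}\cdot)$, and
\begin{equation*}
b(\cdot,\xi):=a_k(\cdot,\xi)-\theta\ast a_k(\cdot,\xi).
\end{equation*}
The supports of $\widehat{\phi_j}$ and $\widehat{\psi_k}$ are at distance at least $2^{l-3}$, while $\widehat\theta$ is supported in $\{|\eta|\le2^{l-4}\}$. Thus, for each $\xi$, convolution with $\phi_j$ annihilates the function $e^{2\pi i\langle\cdot,\xi\rangle}\big(\theta\ast a_k(\cdot,\xi)\big)$. By (\ref{ext}) with $g=\phi_j(x-\cdot)$, this is the first line of (\ref{goodb}).

Since $\widehat{\phi_0}=1$ near the origin, $\theta$ has integral $1$ and all its higher moments vanish. Taylor's formula therefore gives
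\begin{equation*}
\Vert h-\theta\ast h\Vert_{L^\infty}\lesssim_M2^{-lM}\max_{|\beta|=M}\Vert\partial^\beta h\Vert_{L^\infty}.
\end{equation*}
Apply this to each derivative of $a_k$, with $\xi$ fixed. We find that $b$ obeys the same bounds as $a_k$ with the extra factor
$2^{(n_k-l)M}\le2^{-(1-\rho)Ml}\le2^{-(1-\rho)M|j-k|}$.
This proves (\ref{goodb}), and so (\ref{matrix}).

Finally, $f=\sum_kf_k$ in $S'$, so $\phi_j\ast T_af=\sum_k\phi_j\ast T_af_k$ pointwise. For $r:=\min(1,p)$ the functional $\Vert\cdot\Vert_{p,n}^r$ is countably subadditive. Hence (\ref{matrix}) with $L=|s|+1$ gives
\begin{equation*}
\big(2^{js}\Vert\phi_j\ast T_af\Vert_{p,n_j}\big)^r\lesssim\sum_{k\ge0}2^{-r|j-k|}\big(2^{k(s+m)}\Vert f_k\Vert_{p,n_k}\big)^r,
\end{equation*}
and (\ref{A}) follows from (\ref{young}) in $l^{q/r}$.\qed

\subsection{Proof of (\ref{B}); the case $0<p<2$}
Let $f\in F_p^{s+\gamma,\infty}$ and $g_k:=2^{k(s+\gamma)}f_k^*$. We split the running maximum into its increments, a device familiar from Davis's martingale inequality \cite{Da}. That is, we define $h_j\ge0$ by
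\begin{equation*}
h_0^p+\dots+h_k^p=\max_{0\le j\le k}g_j^p,\qquad k\ge0.
\end{equation*}
Then $h_j$ is $\mathcal D_j$-measurable, $g_k^p\le\sum_{j\le k}h_j^p$, and $\sum_jh_j^p=\sup_kg_k^p$. Minkowski's inequality in $L^{2/p}$ on each cube of $\mathcal D_{n_k}$ gives
\begin{equation*}
(E_{n_k}g_k^2)^{p/2}\le\sum_{j\le k}(E_{n_k}h_j^2)^{p/2}.
\end{equation*}
Integrate, and use (\ref{small}) together with $\Vert h_j\Vert_{p,j}=\Vert h_j\Vert_{L^p}$:
\begin{equation*}
\Vert g_k\Vert_{p,n_k}^p\le\sum_{j\le k}\Vert h_j\Vert_{p,n_k}^p\lesssim\sum_{j\le k}2^{j\gamma p}\Vert h_j\Vert_{L^p}^p.
\end{equation*}
Because $\gamma>0$, we conclude that
\begin{align*}
\Vert f\Vert_{X_p^{s,p}}^p\le\sum_k2^{-k\gamma p}\Vert g_k\Vert_{p,n_k}^p
&\lesssim\sum_j\Vert h_j\Vert_{L^p}^p\sum_{k\ge j}2^{-(k-j)\gamma p}\\
&\lesssim\sum_j\Vert h_j\Vert_{L^p}^p=\big\Vert\sup_kg_k\big\Vert_{L^p}^p.
\end{align*}
By (\ref{peetre}) the last quantity is $\lesssim\Vert f\Vert_{F_p^{s+\gamma,\infty}}^p$.\qed

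\subsection{Proof of (\ref{C}); the case $2<p\le\infty$}
By (\ref{emb}) we may assume $t\le1$. Let $f\in X_p^{s,p}$ and set
\begin{equation*}
r:=p/t,\qquad c_k:=2^{ks}\Vert f_k\Vert_{p,n_k},\qquad v_k:=\big(2^{k(s-\gamma)}f_k^*\big)^t,\qquad Z:=\sup_{j\ge0}\sum_{k\ge j}E_jv_k.
\end{equation*}
For $j\le k$, Jensen's inequality $E_jv_k\le(E_jv_k^{2/t})^{t/2}$, followed by (\ref{star}) and (\ref{large}), gives
\begin{equation*}
\Vert E_jv_k\Vert_{L^r}\le\big(2^{k(s-\gamma)}\Vert f_k^*\Vert_{p,j}\big)^t\lesssim2^{-(k-j)\gamma t}c_k^t.
\end{equation*}
Bound the supremum in $Z$ by the $l^r$ norm. Since $\gamma>0$, (\ref{young}) yields
\begin{equation}\label{Z}
\Vert Z\Vert_{L^r}\le\Big\Vert\Big\{\sum_{k\ge j}\Vert E_jv_k\Vert_{L^r}\Big\}_{j\ge0}\Big\Vert_{l^r}\lesssim\big\Vert\{c_k^t\}\big\Vert_{l^r}=\Vert f\Vert_{X_p^{s,p}}^t.
\end{equation}
Note also that $v_k=E_kv_k\le Z$. If $p=\infty$, the definition of the norm gives $\Vert f\Vert_{F_\infty^{s-\gamma,t}}\le2\Vert Z\Vert_{L^\infty}^{1/t}$, and we are done.

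If $p<\infty$, then $\Vert f\Vert_{F_p^{s-\gamma,t}}^t\le\Vert\sum_kv_k\Vert_{L^r}$. In view of (\ref{Z}) it remains to show
\begin{equation}\label{GN}
\Big\Vert\sum_kv_k\Big\Vert_{L^r}\le r\Vert Z\Vert_{L^r}.
\end{equation}
This is the Garsia-Neveu inequality of martingale theory (see \cite{Ga}). It takes the place of the sharp maximal function arguments of \cite{PRS,Pa2}, and we include its proof.

Put $V_k:=v_0+\dots+v_k\in L^r$, $V_{-1}:=0$, and $w_j:=V_j^{r-1}-V_{j-1}^{r-1}\ge0$. By the mean value theorem,
\begin{equation*}
V_K^r=\sum_{k=0}^K(V_k^r-V_{k-1}^r)\le r\sum_{k=0}^Kv_kV_k^{r-1}=r\sum_{j=0}^Kw_j\sum_{k=j}^Kv_k.
\end{equation*}
As $w_j$ is $\mathcal D_j$-measurable, $\int w_jv_k=\int w_jE_jv_k$. Therefore
\begin{equation*}
\int V_K^r\le r\int\sum_{j=0}^Kw_jZ=r\int V_K^{r-1}Z\le r\Vert V_K\Vert_{L^r}^{r-1}\Vert Z\Vert_{L^r}.
\end{equation*}
So $\Vert V_K\Vert_{L^r}\le r\Vert Z\Vert_{L^r}$, and (\ref{GN}) follows as $K\to\infty$. This proves (\ref{C}), and with it Theorem \ref{main}.\qed

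\section{\textbf{Proof of Theorem \ref{besov}}}\label{proofB}

Here only the case $j=k$ of (\ref{small}) and (\ref{large}) is needed. Combining it with (\ref{holder}), (\ref{peetre}), and (\ref{star}), we obtain
\begin{align*}
\Vert f_k\Vert_{L^p}&\le\Vert f_k\Vert_{p,n_k}\lesssim2^{k\gamma}\Vert f_k^*\Vert_{L^p}\lesssim2^{k\gamma}\Vert f_k\Vert_{L^p}&&\text{if }p\le2,\\
\Vert f_k\Vert_{p,n_k}&\le\Vert f_k\Vert_{L^p}\le\Vert f_k^*\Vert_{p,k}\lesssim2^{k\gamma}\Vert f_k\Vert_{p,n_k}&&\text{if }p\ge2.
\end{align*}
Thus $B_p^{s+\gamma,q}\hookrightarrow X_p^{s,q}\hookrightarrow B_p^{s,q}$ for $p\le2$, and $B_p^{s,q}\hookrightarrow X_p^{s,q}\hookrightarrow B_p^{s-\gamma,q}$ for $p\ge2$. In either case (\ref{A}) shows that $T_a:B_p^{s_1,q}\to B_p^{s_1-m-\gamma,q}$ is bounded. Both assertions of the theorem now follow from (\ref{emb}).\qed

\end{document}
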